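# Pure point spectrum and 1/f response of a disorder-free localized lattice gauge theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spectral response of the square-lattice U(1) quantum link model in the thermodynamic limit, with no cutoff on cluster size. We prove that at high temperature the lattice fragments into finite clusters whose size distribution has an exponential tail. The dynamical structure factor then consists entirely of sharp lines, and its cluster expansion converges exponentially. This response has been reported to vanish at zero frequency. We prove instead that its inelastic part, averaged over $|\omega|\le\Omega$, diverges as $\Omega^{-1+o(1)}$ for every ratio of the couplings. The divergence comes from rare comb-shaped clusters, whose tunnel splittings decrease factorially with size while their probability decreases only exponentially.

---

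The static charges of a lattice gauge theory can localize a system whose Hamiltonian contains no randomness [1,2]. This disorder-free localization has been observed on a quantum processor [3] and related to Hilbert-space fragmentation [4,5]. A central interacting example in two dimensions is the U(1) quantum link model (QLM). Karpov et al. [6] reduced its localization to a correlated percolation problem, and Monte Carlo studies found a non-percolating phase [6,7]. Chakraborty, Heyl, Karpov and Moessner [8] then diagonalized clusters of up to 18 plaquettes. They proposed two spectroscopic signatures of the phase: sharp peaks, and a response that vanishes as $\omega\to0$. To our knowledge, both signatures, and the absence of percolation itself, have so far rested on numerics. Which of them survive when clusters of all sizes are kept?

Here we answer this question analytically. We prove that the localized phase exists at and near infinite temperature (Theorem 1), and that sharp lines carry all of its spectral weight (Theorem 2). We then find the exact low-frequency exponent, which is that of $1/f$ noise (Theorem 3). The first signature of Ref. [8] therefore holds in a stronger form, whereas the second fails asymptotically.

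Two further results follow in the localized phase: i) squared commutators decay exponentially with distance, uniformly in time, and ii) the energy current has no dc response. Besides textbook results, the proofs use Kesten's theorem on bond percolation and, for momentum resolution, the Turán–Nazarov inequality. Both are stated where needed.

## *Quantum link model and frozen cages*

Each link of the square lattice carries a spin 1/2, drawn as an arrow. For an $L\times L$ box $\Lambda$ of plaquettes,

$$
H=\sum_{v\in\Lambda}h_v,\qquad h_v=J(U_v+U_v^\dagger)-\lambda(U_v+U_v^\dagger)^2 . \tag{1}
$$

The operator $U_v+U_v^\dagger$ reverses the arrows of plaquette $v$ if they circulate, and gives zero otherwise. We take $J\neq0$, use units with $|J|=1$, and write $g=1+|\lambda|=\|h_v\|$. Links that do not border $\Lambda$ are kept as static spectators.

We work on the dual lattice, rotating every arrow by $90^\circ$. Plaquettes become *sites* of $\mathbb Z^2$ and links become oriented *edges*. A site is flippable exactly when it is a source or a sink.

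A *sector* is a class of configurations connected by flips. A site is *active* if it can be flipped in some configuration of the sector. A *cluster* is a nearest-neighbour component of active sites. We write $C_v$ for the cluster of $v$, which is empty if $v$ is inactive. Different clusters touch disjoint sets of edges. Each sector is therefore a tensor product over its clusters, with $H=\sum_C H_C$.

We consider mixtures $\rho$ of sectors, each in its thermal state at inverse temperature $0\le\beta<\infty$, with two choices of sector weights.

**(a) Sampled sectors.** The sector is that of a random classical configuration, as in Refs. [6–8]. Each arrow independently agrees with a fixed fully flippable pattern with probability $(1+\sin2\alpha)/2$, where $0\le\alpha<\pi/4$. Set $\kappa=-\ln(1-\sin2\alpha)$.

**(b) Full Gibbs state.** Here $\rho\propto e^{-\beta H}$, so the charges are thermally populated and the spectators are uniformly random. Set $\kappa=4\beta g$.

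Call a set $E$ of configurations *conserved* if it is a union of sectors. Let $\Pr_0$ be the uniform distribution of arrows. If $E$ is conserved and depends only on a set $X$ of edges, then in both ensembles

$$
e^{-\kappa|X|}\,{\Pr}_0(E)\le \Pr(E)\le e^{\kappa|X|}\,{\Pr}_0(E). \tag{2}
$$

For (a) this follows edge by edge. For (b), let $V$ collect the terms of $H$ touching $X$, so that $\|V\|\le2g|X|$. The projector $\Pi_E$ commutes with both $H$ and $H-V$. Hence $\operatorname{Tr}\Pi_Ee^{-\beta H}$ lies within a factor $e^{\pm\beta\|V\|}$ of

$$\operatorname{Tr}\Pi_Ee^{-\beta(H-V)}={\Pr}_0(E)\operatorname{Tr}e^{-\beta(H-V)}.$$

The same estimate for the partition function gives Eq. (2).

Define a *cage* as a finite set of arrows such that every site it touches has both an incoming and an outgoing arrow in the set. If a configuration contains a cage, no site of the cage is flippable, so none of its arrows can ever change. The presence of a given cage is thus conserved, and its sites are inactive.

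The smallest cage is a directed unit square, which is the charge $\pm2$ obstruction of Ref. [6]. The rigidity of longer directed cycles under source–sink flips is known in combinatorics [9]. We will also use cages that are not unions of directed cycles.

## *Absence of percolation at high temperature*

**Theorem 1.** *There are constants $\kappa_0,c,A>0$, independent of $L$, $v$ and all parameters, such that for $\kappa\le\kappa_0$,*

$$
\Pr(|C_v|>P)\le Ae^{-cP}\qquad\text{for all }P. \tag{3}
$$

This covers uniformly sampled sectors at every $\beta$, an interval of $\alpha$, and the full Gibbs state above a finite temperature. We first compare cages with critical bond percolation, then gain a strict margin over criticality, and finally coarse-grain.

*Step 1: comparison with percolation.* Let $\mathcal W$ be any collection of partial orientations of a finite graph. Then

$$
{\Pr}_0(\text{the arrows extend some }w\in\mathcal W)\ \ge\ \mathbb P_{1/2}(\text{all edges of some }w\in\mathcal W\text{ are open}), \tag{4}
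$$

where $\mathbb P_p$ is independent bond percolation. This inequality is due to McDiarmid [10]; see also Kozma and Moran [11]. We recall the argument.

Replace the randomly oriented edges, one at a time, by edges that are two-way or absent with equal probability. Success means that all arrows of some $w$ are available. Condition on every edge except the one being replaced. That edge matters only if success occurs when it is two-way and fails when it is absent. In that case the success probability after replacement is $1/2$. Before replacement it is at least $1/2$, because a successful $w$ uses the edge in only one direction. No replacement increases the probability, which proves Eq. (4).

Any finite graph of minimum degree at least two can be oriented as a cage. To see this, join its odd-degree vertices to an auxiliary vertex, orient along Euler tours, and delete the auxiliary vertex. In-degree and out-degree then differ by at most one everywhere, so both are positive.

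*Step 2: a strict gain.* Since $p=1/2$ is critical, open circuits alone do not give an exponential bound. However, a circuit with a missing edge still supports a cage if both loose ends lie on open unit squares. We exploit this using the enhancement method of Aizenman and Grimmett [12,13].

Tile the lattice with translates of the diamond $|x|+|y|\le7$ by integer combinations of $(7,7)$ and $(7,-7)$. The tiles partition the edges, with 196 edges each. They share only their *terminals*, the sites with $|x|+|y|=7$. In each tile mark the unit squares

$$Q_-=[-1,0]\times[0,1],\qquad Q_+=[1,2]\times[0,1],$$

and call the edge from $(0,0)$ to $(1,0)$ the *bridge*. Give each tile an independent switch, which is on with probability $s$. An edge is *usable* if it is open, or if it is a bridge whose switch is on and whose two squares are fully open.

Let $f_m(p,s)$ be the probability of a usable path joining the short sides of a tilted rectangle of $3m\times m$ tiles. This event is increasing in all edges and switches. We claim that

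$$
\partial_pf_m\le M\,\partial_sf_m,\qquad M=196\cdot4^{196},\qquad \tfrac12\le p\le\tfrac34. \tag{5}
$$

Call a tile *decisive* if there is a crossing when all its edges are open, but none when they are all closed. This depends only on the other tiles. An edge can be pivotal only if its tile is decisive. A decisive tile has two distinct terminals that are joined, without using its edges, to the two short sides.

These two terminals can be connected inside the tile to different squares $Q_\pm$, by disjoint paths that visit no other terminal. To construct the paths, let $I$ be the set $|x|+|y|\le6$ with its four tips removed.

- The terminal $(7,0)$ enters $I$ at $(5,0)$, through $(6,0)$. The terminals $(6,1)$ and $(1,6)$ enter at $(5,1)$ and $(1,5)$. The other terminals strictly inside this quadrant each have two neighbours in $I$. By symmetry, any two terminals can be given distinct entry points.
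- The graph $I$ is 2-connected, being built from unit squares glued along edges. It remains connected when either $Q_\pm$ is deleted, because the ring of sites around that square lies in $I$. It therefore stays 2-connected when each $Q_\pm$ is contracted to a point.
- Menger's theorem now gives two disjoint paths from the entry points to the two contracted squares.

Open these two paths and the two squares, and close all other edges of the tile. This configuration has probability at least $4^{-196}$. With the switch off, the tile contains only two dead ends, and with the switch on it completes a crossing. Hence

$$\mathbb P(\text{switch pivotal})\ge4^{-196}\,\mathbb P(\text{tile decisive}).$$

Russo's formula expresses each derivative of $f_m$ as a sum of pivotal probabilities, so Eq. (5) follows.

By Eq. (5), $f_m(\frac12+\frac{1-s}{M},s)$ is nondecreasing in $s$. Thus

$$
f_m(\tfrac12,1)\ge f_m(\tfrac12+\tfrac1M,0)\longrightarrow1\qquad(m\to\infty). \tag{6}
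$$

The limit uses Kesten's theorem [14]: for $p<1/2$, the probability of an open path from a given site to distance $r$ decays exponentially in $r$. A failed crossing at $p>1/2$ requires such a subcritical path, of extent proportional to $m$, in the planar dual.

Now group the tiles into $m\times m$ blocks. Let $B^+$ be the $3\times3$ array of blocks centred on a block $B$. Call $B$ *screened* if the arrows in $B^+$ contain a cage whose sites meet every lattice path from $B$ to the outside of $B^+$.

Usable long crossings of the four rectangles that form the ring around $B$ contain a circuit surrounding $B$. Take the open edges of this circuit, and add the two open squares of every closed bridge that it uses. The resulting graph is open, has minimum degree at least two, and contains every site of the circuit. It can therefore be oriented as a screening cage. Equations (4) and (6) give

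$$
{\Pr}_0(B\text{ is not screened})\le4\,[1-f_m(\tfrac12,1)]\longrightarrow0. \tag{7}
$$

*Step 3: coarse-graining.* Fix $m$ so that this probability is at most $\frac12\,128^{-9}$. Let $N_s$ be the number of sites in $B$ and $N_e$ the number of edges in $B^+$. Set $\kappa_0=(\ln2)/N_e$.

Being unscreened is a conserved event. By Eq. (2), any $j$ blocks with edge-disjoint neighbourhoods $B^+$ are all unscreened with probability at most $128^{-9j}$.

Suppose $|C_v|>P\ge9N_s$. Then $C_v$ fits inside no $B^+$, so every block it meets is unscreened. There is thus a set of $k=\lceil P/N_s\rceil$ unscreened blocks, connected through sides or corners, that includes a fixed block containing $v$.

There are at most $64^k$ such sets, as one sees by touring a spanning tree. Each has at least $k/9$ members whose block coordinates agree modulo 3, and these have edge-disjoint neighbourhoods. The total probability is at most $64^k128^{-k}=2^{-k}$. ∎

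## *Information freezing and energy transport*

Take $\kappa\le\kappa_0$. Within a sector, $S^z_\ell(t)$ is either a constant or acts only on the cluster bordering the link $\ell$. Two links a distance $d$ apart can border the same cluster only if it has at least $d$ sites. The commutator has norm at most $1/2$, so Theorem 1 gives

$$
\sup_t\ \operatorname{Tr}\rho\,\big|[S^z_\ell(t),S^z_{\ell'}]\big|^2\le Ae^{-c(d-1)}. \tag{8}
$$

This establishes, for all times, the information freezing observed in Ref. [8].

The energy current is $\mathcal J=i[H,\sum_vx_vh_v]$. Within a sector it equals $\sum_Ci[H_C,X_C]$, where $X_C=\sum_{v\in C}(x_v-x_C)h_v$ and $x_C$ is the coordinate of any site of $C$. Each term has zero thermal mean, so correlations between different clusters vanish. A transition of frequency $\omega$ has a current matrix element $|\omega|$ times that of $X_C$, and $\|X_C\|\le g|C|^2$.

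The spectral weight of $\mathcal J$ per plaquette in $|\omega|\le\Omega$ is therefore at most

$$
g^2\Omega^2\max_v\mathbb E|C_v|^3=O(\Omega^2), \tag{9}
$$

uniformly in $L$. A Drude peak would give a constant, and a nonzero dc conductivity would give a term linear in $\Omega$. Both are excluded.

## *Spectral functions without a cluster cutoff*

Let $N$ be the number of links bordering $\Lambda$, and let $\mathbf r_\ell$ be their midpoints. With $O_{\mathbf q}=\sum_\ell e^{i\mathbf q\cdot\mathbf r_\ell}S^z_\ell$, define the on-site spectral measure and the dynamical structure factor by

$$
\begin{aligned}
\frac1N\sum_\ell\operatorname{Tr}\rho\,S^z_\ell(t)S^z_\ell&=\int e^{-i\omega t}S_0(d\omega),\\
\frac1N\operatorname{Tr}\rho\,O_{\mathbf q}^\dagger(t)O_{\mathbf q}&=\int e^{-i\omega t}S(\mathbf q,d\omega).
\end{aligned}\tag{10}
$$

As in Ref. [8], we discard the elastic line at $\omega=0$. The remainder is transverse, because the divergence of the electric field is conserved. Statements about the thermodynamic limit apply to every limit point of these measures as $L\to\infty$.

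**Theorem 2.** *Let $\kappa\le\kappa_0$. Omitting clusters larger than $P$ changes either measure by a total weight of at most $A'e^{-c'P}$, with $A',c'>0$ independent of $L$, $\mathbf q$ and all parameters. In the thermodynamic limit both measures are pure point. Their $k$ strongest lines carry all but $O(k^{-\gamma})$ of the weight, with $\gamma=c'/(12\ln2)$.*

*Proof.* Within a sector, $\rho$ is a stationary product over clusters. Cross terms between clusters are time independent, so the inelastic response is a sum of positive single-cluster measures.

A cluster touches at most $4|C|$ links, and so contributes at most $4|C|^2/N$. The omitted weight is at most

$$4\max_v\mathbb E\big[\,|C_v|\,;\,|C_v|>P\,\big]\le A'e^{-c'P}.$$

There are at most $16^j$ cluster shapes with $j$ sites, and the Hamiltonian on each shape has at most $16^j$ eigenvalues. All retained lines therefore lie in a set of at most $2^{12P+1}$ frequencies, which does not depend on $L$. The complement of this set is open, so the bound on its weight passes to the limit. Taking $P\to\infty$ shows that the limit is pure point. Choosing the largest $P$ with $2^{12P+1}\le k$ gives the last claim. ∎

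For example, a flippable site surrounded by a directed ring of eight sites has positive probability by Eq. (2). It produces the single-plaquette peak of Ref. [8], at angular frequency $2|J|$. Theorem 2 shows that the apparently featureless background is also made of lines.

Any finite cutoff leaves finitely many lines, and hence a gap around $\omega=0$. The full sum behaves differently.

**Theorem 3.** *Take either ensemble, with any $\lambda$, any $\beta<\infty$ and any $\alpha<\pi/4$. For every $\varepsilon>0$ and all sufficiently small $\Omega$, the thermodynamic limit satisfies*

$$
S_0\big(\Omega^{1+\varepsilon}\le|\omega|\le\Omega\big)\ \ge\ \Omega^{\,a/\ln\ln(1/\Omega)},\qquad a=5+7\kappa+\beta g. \tag{11}
$$

*The same holds for $S(\mathbf q,d\omega)$ integrated over any nonempty bounded open set of momenta, with $a$ depending also on that set.*

The total weight of $S_0$ is at most $1/4$. Equation (11) therefore fixes the exponent of the mean response near zero frequency:

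$$
\boxed{\ \frac{S_0(0<|\omega|\le\Omega)}{2\Omega}=\Omega^{-1+o(1)}\qquad(\Omega\to0).\ } \tag{12}
$$

This divergence is stronger than the logarithm expected from two-dimensional diffusion.

## *Analytic bounds on the low-frequency peaks*

We prove Theorem 3 by constructing clusters with probability at least $e^{-O(n)}$ and lines at $|\omega|=n^{-6n}e^{O(n)}$.

*The comb.* For $n\ge3$, take a *spine* of sites $(x,0)$ with $|x|\le3n$, and *teeth* at $(x,1)$ for $x=\pm3,\pm6,\dots,\pm3n$. The sites that touch this comb, including diagonally, form a simple closed *wall*. The sketch shows the pattern with two teeth on each side. Wall sites are marked `#`, comb sites `o`, and the centre `O`.

```
#-#-# #-#-#       #-#-# #-#-#
|   | |   |       |   | |   |
# o #-# o #-#-#-#-# o #-# o #
|                           |
# o o o o o o O o o o o o o #
|                           |
#-#-#-#-#-#-#-#-#-#-#-#-#-#-#
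```

Orient the wall anticlockwise, which makes it a cage. The wall has $16n+8$ edges. The comb is a tree of $8n+1$ sites and touches $24n+4$ edges. Choose the following reference orientation for these:

- Edges between wall and comb point into the comb.
- Spine edges point to the left.
- Edges between teeth and spine point to the spine for $x>0$, and to the tooth for $x<0$.

Let $\tau_v\in\{0,1\}$ be the parity of the number of flips at $v$. An edge $uv$ is reversed exactly when $\tau_u\ne\tau_v$. Every comb site has a wall neighbour, so it can flip only as a sink when $\tau_v=0$, and only as a source when $\tau_v=1$.

It follows that the allowed flips are exactly the single changes that preserve

$$
\tau_u\le\tau_v\quad\text{for every reference arrow }u\to v\text{ inside the comb}. \tag{13}
$$

Indeed, given Eq. (13), a site with $\tau_v=0$ is a sink exactly when all its reference successors have $\tau=1$. A site with $\tau_v=1$ is a source exactly when all its reference predecessors have $\tau=0$.

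The comb is thus a cluster, and its configuration space $K_n$ is the set of solutions of Eq. (13). The spine reads $1\cdots10\cdots0$, with a single front. A right tooth is free if the spine site below it is 1, and is otherwise locked at 0. A left tooth is free if the spine site below it is 0, and is otherwise locked at 1.

The front releases teeth as it moves away from the centre in either direction. Each released tooth can lower the energy by a fixed amount, so the front sees a double well with a linear barrier. As in Wannier–Stark localization [15], this gives factorial decay.

*The ground state.* Let $\mathsf A$ be the adjacency matrix of flips on $K_n$, and let $\mathsf D$ count flippable sites. Conjugation by $(-1)^{\sum\tau_v}$ changes the sign of $\mathsf A$. Up to this conjugation and an overall sign, neither of which affects $|\omega|$ or the moduli of $S^z$ matrix elements, the cluster Hamiltonian is

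$$H'=-\mathsf A-|\lambda|\mathsf D.$$

At most $n$ teeth and two spine sites are flippable at once, so $\|H'\|\le R\equiv g(n+2)$.

By the Perron–Frobenius theorem, $H'$ has a unique normalized positive ground state $\Psi$, with energy $E_0$. It is invariant under the symmetry $\tau_{(x,y)}\mapsto1-\tau_{(-x,y)}$. As a trial state, put the front at the right end and each right tooth in its symmetric superposition. This shows that $E_0\le-gn$.

*Upper bound on the frequencies.* For $0\le k\le3n$, let $u_k$ be the norm of the component of $\Psi$ in which the last 1 of the spine is at $x=k$. The component $k=0$ is a single configuration $\sigma_+$. Flipping the centre takes it to its mirror image $\sigma_-$, and the centre is flippable in no other configuration. Set $u_{-1}=\Psi(\sigma_-)=u_0$.

The $k$th diagonal block of $H'$ has $\lfloor k/3\rfloor$ free teeth, so it is bounded below by $-g\lfloor k/3\rfloor-2|\lambda|$. It couples only to the blocks $k\pm1$, through operators of norm at most 1. With $r_k=n-\lfloor k/3\rfloor$, the eigenvalue equation gives

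$$
(gr_k-2|\lambda|)\,u_k\le u_{k-1}+u_{k+1}. \tag{14}
$$

If $u_{k-1}\le u_k$ and $r_k\ge3$, then $u_{k+1}\ge g(r_k-2)u_k\ge u_k$. We iterate from $k=0$, using each value $r_k=n,\dots,3$ three times. Since $u_k^2\le1/2$ by symmetry,

$$
u_0^2\le\tfrac12\big[g^{\,n-2}(n-2)!\big]^{-6}. \tag{15}
$$

The spin between the centre and the wall site below it is $S^z=\pm Z/2$, where $Z=2\tau_{(0,0)}-1$. The normalized state $Z\Psi$ is odd under the symmetry, so it is orthogonal to $\Psi$ and contains only excited levels. We bound its energy by the usual single-mode argument [16]. Only the central flip fails to commute with $Z$, so

$$
\langle Z\Psi|H'-E_0|Z\Psi\rangle=4\Psi(\sigma_+)\Psi(\sigma_-)=4u_0^2 .
$$

By Markov's inequality, at least half the weight of $Z\Psi$ has excitation energy at most

$$
\omega_n\equiv4\big[g^{\,n-2}(n-2)!\big]^{-6}. \tag{16}
$$

In the state $\Psi$, this spin therefore has spectral weight at least $1/8$ in $0<|\omega|\le\omega_n$.

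*Lower bound on the frequencies.* The eigenvalue equation also gives

$$\Psi(\sigma)\ge R^{-1}\sum_{\sigma'\sim\sigma}\Psi(\sigma'),$$

where $\sigma'\sim\sigma$ differ by one flip. By symmetry, $\Psi$ attains its maximum, which is at least $|K_n|^{-1/2}$, at some $\sigma_*$ with the same value of $Z$ as $\sigma$.

To connect $\sigma$ and $\sigma_*$, move the front that is nearer the centre outwards until the two fronts agree. This takes at most $3n$ steps. Then flip the $j$ differing teeth, in any of $j!$ orders. Iterating the inequality along these paths, and using $R^j/j!\le e^R$, yields

$$\min\Psi\ge R^{-3n}e^{-R}|K_n|^{-1/2}.$$

Write a normalized real excited state as $\phi\Psi$. Its excitation energy is

$$\sum_{\{\sigma\sim\sigma'\}}\Psi(\sigma)\Psi(\sigma')\,[\phi(\sigma)-\phi(\sigma')]^2 .$$

Under the distribution $\Psi^2$, the function $\phi$ has mean zero and variance one, so its range is at least one. Since $K_n$ is connected, some neighbouring pair has $|\phi(\sigma)-\phi(\sigma')|\ge1/|K_n|$. Using $|K_n|\le2^{8n+1}$, every excitation energy is at least

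$$
R^{-6n}e^{-2R}|K_n|^{-3}\ge e^{-6n\ln n-O(n)}. \tag{17}
$$

Together with Eq. (16), this places the lines found above at $\ln(1/|\omega|)=6n\ln n+O(n)$.

*Weight in the ensemble.* Consider the event that a given wall is oriented anticlockwise and its comb lies in $K_n$. It is conserved, depends on $40n+12$ edges, and has uniform probability $|K_n|2^{-(40n+12)}$. Given this event, the thermal probability of $\Psi$ is at least $e^{-2\beta R}/|K_n|$.

Every link far from the boundary is the central link of a translated or rotated comb. By Eq. (2), the lines found above contribute at least

$$
w_n=\tfrac18\,(2e^{\kappa})^{-(40n+12)}\,e^{-2\beta g(n+2)} \tag{18}
$$

to $S_0$ as $L\to\infty$. They belong to a finite set of nonzero frequencies that does not depend on $L$, so the bound passes to the limiting measure.

Given $\Omega$, choose the smallest $n$ with $\omega_n\le\Omega$. Then

$$n=[1+o(1)]\,\frac{\ln(1/\Omega)}{6\ln\ln(1/\Omega)}.$$

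For small $\Omega$, Eq. (17) puts all these lines above $\Omega^{1+\varepsilon}$. Since $[40(\ln2+\kappa)+2\beta g]/6<a$, Eq. (18) proves Eq. (11).

*Momentum resolution.* Let $\Pi_{\rm low}$ project onto the excited comb levels with excitation energy at most $\omega_n$. Clusters contribute additively and positively to $S(\mathbf q,d\omega)$, so it suffices to bound the form factor

$$F(\mathbf q)=\Big\|\Pi_{\rm low}\sum_{\ell}e^{i\mathbf q\cdot\mathbf r_\ell}S^z_\ell\,\Psi\Big\|^2,$$

where the sum runs over the links of the comb. This is a nonnegative trigonometric polynomial of degree $O(n)$ in $q_x/2$ and $q_y/2$. Its mean over a period is $\sum_\ell\|\Pi_{\rm low}S^z_\ell\Psi\|^2\ge1/8$.

The Turán–Nazarov inequality [17] states that a trigonometric polynomial $f$ with $k$ terms obeys

$$\sup|f|\le(A_0/|Y|)^{k-1}\sup_Y|f|$$

for every set $Y$ of positive measure on the circle, with $A_0$ an absolute constant. For $f\ge0$, let $Y$ be the part of a fixed interval on which $f$ is at most twice its mean over that interval. This is at least half of the interval. The interval mean of $f$ is therefore at least $e^{-O(k)}$ times its mean over the circle.

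We apply this first to $F$ as a function of $q_x$, and then to its $q_x$ average as a function of $q_y$. The integral of $F$ over any fixed momentum rectangle is thus at least $e^{-O(n)}$. This changes only the constant $a$, and completes the proof of Theorem 3. ∎

## *Discussion and outlook*

We have shown that the high-temperature QLM is localized, that its spatially averaged response has no continuous component, and that its lines accumulate at zero frequency with the $1/f$ exponent. Sharp lines from finite clusters are familiar from single-particle quantum percolation [18]. Rare regions are known to produce power-law low-frequency response near the many-body localization transition [19]. There the exponent varies continuously, because an exponentially small probability competes with an exponentially small rate. In the comb the barrier height grows with its width, so the splitting is factorially small and the exponent is the same for all couplings.

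Theorem 3 does not conflict with the numerical data of Ref. [8], only with their extrapolation to $\omega\to0$. The smallest comb used here has 25 plaquettes, beyond the cutoff of that work. At infinite temperature and small $\lambda$, our bound $w_n$ exceeds $\omega_n$ only when $n$ reaches a few hundred. The observed suppression may therefore persist throughout the experimentally accessible range. However, Eq. (12) holds without any assumption of localization, so the asymptotic exponent of the spin response cannot distinguish the phases. The pure point spectrum and Eqs. (8) and (9) do separate the localized phase from a diffusive paramagnet.

Several questions remain open. Our $\kappa_0$ is very small, and we have not extended Theorem 1 to the numerical threshold $\alpha_c\approx0.26$ [7]. We have not located the frequency at which the response turns upwards, nor shown that the subleading correction in Eq. (11) is optimal. Finally, the cage construction uses planar duality, so three-dimensional quantum spin ice requires a different argument.
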